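\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\renewcommand{\Re}{\operatorname{Re}}

\title[Ergodicity on surfaces of low regularity]{On the ergodicity of the geodesic flow on nonpositively curved surfaces of low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the geodesic flow on a closed surface of genus $\geq 2$ with nonpositive curvature, or more generally without focal points, is ergodic for the Liouville measure as soon as the metric has Sobolev regularity $H^3$. This covers every $C^3$ metric, as well as some metrics that are not $C^2$. The previous result required a $C^{3,1}$ metric. The main step is a lower bound on the Fourier modes of the characteristic function of the singular set, obtained without differentiating the curvature.
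\end{abstract}

\maketitle

\section{Introduction}

\subsection{The ergodicity conjecture and the regularity of the metric}
Throughout, $(M,g)$ is a closed connected oriented Riemannian surface with curvature $K$. We write $\pi:SM\to M$ for its unit tangent bundle, $(\varphi_t)_{t\in\R}$ for its geodesic flow and $\mu$ for the Liouville probability measure. The \emph{singular set} is
\[
\Lambda:=\{v\in SM ~:~ K(\pi\varphi_tv)=0 \text{ for almost every } t\in\R\}.
\]

\subsubsection{Background}
Hopf \cite{Hopf} proved ergodicity when $K<0$. When $K\leq0$ and the genus is at least $2$, Pesin \cite{Pesin} proved it on $SM\setminus\Lambda$. Whether $\mu(\Lambda)=0$ then remained open for almost fifty years, see \cite[Section 6.1]{BM}. Positive answers under assumptions on the zero set of $K$ were given in \cite{Wu,WLW,LL}. For smooth metrics, Lefeuvre \cite{Lef} showed that the fiber average
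\[
u_0(x):=\frac1{2\pi}\int_{S_xM}\mathbf 1_\Lambda(x,\theta)\,d\theta,
\]
which is supported in $\{K=0\}$, belongs to $H^{5/8-}(M)$.

The conjecture was recently proved by Rodriguez Hertz, Rodriguez Hertz and Wu \cite{RRW} for metrics of class $C^{3,1}$. They also announce extensions to higher dimensions and to surfaces without focal points. Their regularity assumption is used in an essential way: it forces $K$ to vanish quadratically on its zero set. This fails in $C^{3,\alpha}$ for every $\alpha<1$, and in particular in $C^3$, the classical setting of Pesin's theory. Flat geodesics also behave differently there. Qiu \cite{Qiu} constructed a $C^{3,1/3}$ metric with a flat geodesic spiralling towards a closed one, which cannot happen for smooth metrics.

\subsubsection{Main result}
A metric is \emph{of class $H^3$} if its coefficients have three derivatives in $L^2$. Metrics of class $C^3$ or $C^{2,1}$ are of class $H^3$. In dimension two, $H^3$ scales like $C^2$ but is not contained in it, and the curvature of an $H^3$ metric may be discontinuous and unbounded.

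\begin{theorem}\label{thm:ergodic}
Let $M$ have genus $\geq2$ and let $g$ be a metric of class $H^3$. Assume that $K\leq0$ or, more generally, that $g$ has no focal points. Then the geodesic flow is ergodic with respect to $\mu$.
\end{theorem}

The main ingredient holds in every genus and for curvature of any sign.

\begin{theorem}\label{thm:null}
If $g$ is of class $H^3$ and is not flat, then $\mu(\Lambda)=0$.
\end{theorem}

\subsubsection{Rougher metrics}
Let $\omega(\psi,r)$ be the $L^2$ modulus of continuity of a function $\psi$ on $M$, see \S\ref{ss:modulus}. The same method applies to $C^{1,1}$ metrics, whose curvature is only bounded.

\begin{theorem}\label{thm:rough}
Let $g$ be a metric of class $C^{1,1}$ which is not flat.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $\int_0^1 \frac{dr}{r+\omega(K,r)}=\infty$, then $\mu(\Lambda)=0$. This holds, for instance, if $K$ is log-Lipschitz.
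\item If $\omega(K,r)=\mc O(r^\sigma)$ for some $\sigma\in[0,1)$, then $u_0\in H^{(2+\sigma)/3-}(M)$. In particular, one always has $u_0\in H^{2/3-}(M)$.
\end{enumerate}
\end{theorem}

Thus the regularity of $u_0$ obtained in \cite{Lef} holds, with a better exponent, as soon as the curvature is bounded.

Two natural problems are not solved here. We do not know whether $\mu(\Lambda)=0$ for all nonpositively curved $C^2$ metrics, or even for all $C^{2,\alpha}$ metrics with $\alpha<1$. Nor do we treat general surfaces without conjugate points, where nonhyperbolic geodesics need not be flat.

\subsection{A lower bound on the Fourier modes}
Write $\mathbf 1_\Lambda=\sum_{k\in\Z}u_k$ for the Fourier decomposition in the fibers of $SM$. All norms without a subscript are $L^2$ norms. The variation of $u_0$ at scale $\eps$ is measured by
\begin{equation}\label{eq:E}
E(\eps):=\min_{f\in H^1(M)}\Big(\|u_0-f\|^2+\frac{\eps^2}4\|df\|^2\Big).
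\end{equation}
Set $L(\eps):=\sqrt{\log(1/\eps)}$ for $H^3$ metrics, and $L(\eps):=1$ for $C^{1,1}$ metrics. Theorems \ref{thm:null} and \ref{thm:rough} follow from one inequality.

\begin{theorem}\label{thm:key}
Let $g$ be of class $H^3$ or $C^{1,1}$. There exist $C,\eps_0>0$ such that, for all $0<\eps\leq\eps_0$ and all even integers $0\leq n\leq\eps^{-2}/L(\eps)$,
\begin{equation}\label{eq:key}
E(\eps)\leq\|u_n\|^2+C\,n\,\eps^2\,\omega(K,\eps)\,E(\eps)^{1/2}.
\end{equation}
\end{theorem}

\subsection{Idea of proof}
Invariance under the flow relates $u_k$ to $u_{k+2}$, and the Pestov identity compares the two first-order derivatives of each mode. The resulting chain of comparisons goes back to Guillemin and Kazhdan \cite{GK}. It was used on flat cone surfaces in \cite{FM,OAI} and applied to $\mathbf 1_\Lambda$ in \cite{Lef}. From \cite{RRW} we take the plan of regularizing each mode at scale $\eps$, following the chain up to a degree of order $\eps^{-2}$, and concluding by Parseval's identity.

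There are two new points. First, each mode is regularized by solving a minimization problem, and consecutive modes are compared by duality. The only error is then the curvature term of the Pestov identity, and no derivative of $K$ appears. In total, it is controlled by the integral of $|K(x)|u_0(y)$ over pairs of points at distance about $\eps$.

Second, we do not ask $K$ alone to make this integral small. Since $Ku_0=0$,
\begin{equation}\label{eq:pair}
|K(x)|\,u_0(y)\leq|K(x)-K(y)|\,|u_0(x)-u_0(y)|.
\end{equation}
So the error involves the modulus of continuity of $u_0$, which is the quantity being estimated. It appears in \eqref{eq:key} with the power $1/2$ and can be absorbed. The regularity of $u_0$ thus replaces one derivative of the curvature. If $u_0$ were not constant and $g$ were $H^3$, we would get $\|u_n\|^2\gtrsim 1/(n\sqrt{\log n})$ for large even $n$, which is not summable.

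\subsection{Organization of the paper}
Section \ref{s:prelim} collects the facts needed on metrics of low regularity. Theorem \ref{thm:key} is proved in \S\ref{s:energy}, and Theorems \ref{thm:null} and \ref{thm:rough} in \S\ref{s:null}. Since $H^3$ metrics are not covered by the classical statement of Pesin's theorem, we give in \S\ref{s:ergodic} a direct version of Hopf's argument, which yields Theorem \ref{thm:ergodic}.

\section{Geometric and dynamical preliminaries}\label{s:prelim}

Constants $C,c>0$ may change from line to line. They never depend on $\eps$ or on the Fourier degree.

\subsection{Metrics of low regularity}
Metrics of class $H^3$ or $C^{1,1}$ are $C^{1,\alpha}$ for all $\alpha<1$. By the Korn--Lichtenstein theorem, they have isothermal coordinates of class $C^{2,\alpha}$. Up to an isometry, we may therefore write $g=e^{2\phi}g_0$ with $g_0$ smooth. Elliptic regularity in the equation $Ke^{2\phi}=K_{g_0}-\Delta_{g_0}\phi$ puts us, respectively, in one of the following cases:
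\begin{enumerate}[label=(\Alph*)]
\item $K\in H^1(M)$ and $\phi\in H^3(M)$;
\item $K\in L^\infty(M)$ and $d\phi$ is log-Lipschitz.
\end{enumerate}
In both cases, $\phi\in W^{2,p}$ for all $p<\infty$, and for small $\eps$,
\begin{equation}\label{eq:localK}
\|K\|_{L^2(B(x,\eps))}\leq C\eps L(\eps),\qquad x\in M.
\end{equation}
In case (A), this follows from H\"older's inequality and the Sobolev inequality $\|K\|_{L^p}\leq C\sqrt p\,\|K\|_{H^1}$, with $p=\log(1/\eps)$.

\begin{lemma}\label{lem:flow}
In both cases, the geodesic vector field $X$ generates a unique flow, and this flow preserves $\mu$. In case (A), $K$ has a trace on every geodesic, and any two unit speed geodesics $\gamma,\gamma':[0,1]\to M$ satisfy
\begin{equation}\label{eq:trace}
\|K\circ\gamma\|_{L^2(0,1)}\leq C,\qquad
\int_0^1|K\circ\gamma-K\circ\gamma'|\,dt\leq C\sup_t d(\gamma(t),\gamma'(t))^{1/4}.
\end{equation}
Moreover, in case (A) the flow is $C^1$, and its differential is given by the Jacobi equation $\ddot J+KJ=0$.
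\end{lemma}

\begin{proof}
Approximate $\phi$ in $W^{2,p}$, and in $H^3$ in case (A), by smooth functions $\phi_j$. Put $g_j=e^{2\phi_j}g_0$, and identify all the unit tangent bundles by rescaling. Then $X_{g_j}\to X$ uniformly. In case (B), Osgood's theorem shows that $X$ has a unique flow. It is the limit of the flows of the $g_j$, so it preserves $\mu$.

Consider case (A). Geodesics of $g$ and of the $g_j$ are uniformly $C^{1,1}$ curves, so the trace map from $H^{2/3}(M)$ to $L^2(0,1)$ is uniformly bounded on them. This gives the first estimate in \eqref{eq:trace}. The function $K_\rho=e^{\rho^2\Delta_{g_0}}K$ satisfies $\|dK_\rho\|_{L^\infty}\leq C/\rho$ and $\|K-K_\rho\|_{H^{2/3}}\leq C\rho^{1/3}$. For two such curves that stay within distance $r$, the integral in \eqref{eq:trace} is thus at most $C(r/\rho+\rho^{1/3})$. Take $\rho=r^{3/4}$.

The curvatures of the $g_j$ converge to $K$ in $H^1$. By the trace bound and the Jacobi equation, the flows of the $g_j$ are equi-Lipschitz on bounded time intervals, so a subsequence converges uniformly. The estimates just proved show that the curvatures along geodesics converge in $L^1_{\mathrm{loc}}$, uniformly in the initial vector. Hence the differentials converge uniformly as well. The limit is a $C^1$ flow of $X$ which preserves $\mu$ and has the stated differential. Finally, $\varphi_{-t}(z(t))$ is constant for every integral curve $z$ of $X$, which gives uniqueness.
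\end{proof}

In case (A), we define $\Lambda$ using these traces. In case (B), we use any Borel representative of $K$; by Fubini's theorem, the choice only affects a null set. In both cases $\Lambda$ is invariant, and
\[
\int_\Lambda|K\circ\pi|\,d\mu=\int_\Lambda\int_0^1|K(\pi\varphi_tv)|\,dt\,d\mu(v)=0.
\]
Therefore $Ku_0=0$ almost everywhere. This implies \eqref{eq:pair} for almost every $(x,y)$: if its left-hand side is nonzero, then $K(y)=0$ and $u_0(x)=0$.

\subsection{Fourier decomposition}
We refer to \cite{GK} and \cite[Chapter 6]{PSU}. In an isothermal chart, $g=e^{2\lambda}|dz|^2$ with $\Delta\lambda=-Ke^{2\lambda}$. Let $\theta$ be the angle in the fiber. Functions of the form $f(z)e^{ik\theta}$ are the sections of a Hermitian line bundle $\Omega_k\to M$. One has $X=\eta_++\eta_-$, where
\begin{equation}\label{eq:eta}
\begin{split}
\eta_+(fe^{ik\theta})&=e^{(k-1)\lambda}\,\partial(fe^{-k\lambda})\,e^{i(k+1)\theta},\\
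\eta_-(fe^{ik\theta})&=e^{-(k+1)\lambda}\,\overline\partial(fe^{k\lambda})\,e^{i(k-1)\theta}.
\end{split}
\end{equation}
Since $\lambda$ is $C^1$, these elliptic operators are closed with domain $H^1(\Omega_k)$, and $\eta_\pm^*=-\eta_\mp$, domains included. The Pestov identity reads
\begin{equation}\label{eq:pestov}
\|\eta_+f\|^2=\|\eta_-f\|^2-\frac k2\langle Kf,f\rangle,\qquad f\in H^1(\Omega_k).
\end{equation}
It passes from the metrics $g_j$ to $g$ by convergence in $W^{2,p}$, since $H^1\subset L^4$. For $k=0$, it gives $\|\eta_+f\|^2=\frac14\|df\|^2$.

If $u=\sum_ku_k\in L^2(SM)$ is invariant under the flow, then $\langle u,X\psi\rangle=0$ for every $C^1$ function $\psi$. By density,
\begin{equation}\label{eq:recurrence}
\langle u_{k+2},\eta_+h\rangle+\langle u_k,\eta_-h\rangle=0,\qquad h\in H^1(\Omega_{k+1}).
\end{equation}

\subsection{Moduli of continuity}\label{ss:modulus}
Let $(\varphi^0_t)$ be the geodesic flow of $g_0$. For $\psi\in L^2(M)$, set
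\[
\omega(\psi,r):=\sup_{|t|\leq r}\|\psi\circ\pi\circ\varphi_t^0-\psi\circ\pi\|_{L^2(SM,g_0)}.
\]
Up to constants, this is the usual modulus defined by translations in charts. It is nondecreasing and subadditive in $r$, and it is bounded both by $C\|\psi\|$ and by $Cr\|d\psi\|$. Writing $u_0=f+(u_0-f)$ with $f$ the minimizer in \eqref{eq:E}, we get
\begin{equation}\label{eq:omegaE}
\omega(u_0,\eps)\leq CE(\eps)^{1/2}.
\end{equation}

We will use the kernel
\[
p_\eps(x,y):=\frac{e^{-d(x,y)/(2\eps)}}{\eps\,d(x,y)}.
\]
Using polar coordinates for $g_0$ and the bound $\omega(\psi,r)\leq(1+r/\eps)\,\omega(\psi,\eps)$, we obtain
\begin{equation}\label{eq:kernel}
\iint|\psi(x)-\psi(y)|^2p_\eps(x,y)\,dx\,dy
\leq\frac C\eps\int_0^\infty\omega(\psi,r)^2e^{-cr/\eps}\,dr
\leq C\,\omega(\psi,\eps)^2.
\end{equation}

\section{Energy estimates on Fourier modes}\label{s:energy}

In this section, $u=\mathbf 1_\Lambda$ and $\eps>0$ is small.

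\subsection{Regularization}
For $k\geq0$, define
\[
E_k:=\min_{f\in H^1(\Omega_k)}\big(\|u_k-f\|^2+\eps^2\|\eta_+f\|^2\big).
\]
Then $E_0=E(\eps)$, and taking $f=0$ gives $E_k\leq\|u_k\|^2$. Let $f_k$ be the minimizer and put $h_k:=\eps\eta_+f_k$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\langle u_k-f_k,f\rangle=\eps\langle h_k,\eta_+f\rangle,\qquad f\in H^1(\Omega_k).
\end{equation}
Hence $h_k$ lies in the domain $H^1(\Omega_{k+1})$ of $\eta_+^*$, and
\begin{equation}\label{eq:system}
\eps\eta_+f_k=h_k,\qquad\eps\eta_-h_k=f_k-u_k.
\end{equation}
Taking $f=f_k$ in \eqref{eq:EL}, we also find
\begin{equation}\label{eq:values}
E_k=\langle u_k,u_k-f_k\rangle=\|h_k\|^2+\eps^2\|\eta_-h_k\|^2.
\end{equation}

\subsection{Comparison of consecutive modes}

\begin{lemma}\label{lem:chain}
For every $k\geq0$,
\[
E_k\leq E_{k+2}+\frac{k+2}2\,\eps^2\langle Kf_{k+2},f_{k+2}\rangle-\frac{k+1}2\,\eps^2\langle Kh_k,h_k\rangle.
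\]
\end{lemma}

\begin{proof}
Write $f=f_{k+2}$ and $h=h_k$. Apply the inequality $\|a\|^2\geq2\Re\langle a,b\rangle-\|b\|^2$ to the pairs $(a,b)=(u_{k+2}-f,\eps\eta_+h)$ and $(a,b)=(-\eps\eta_-f,h)$, and add the results. The two terms containing $f$ on the right cancel because $\eta_-^*=-\eta_+$. We obtain
\begin{equation}\label{eq:dual}
\|u_{k+2}-f\|^2+\eps^2\|\eta_-f\|^2\geq2\eps\Re\langle u_{k+2},\eta_+h\rangle-\|h\|^2-\eps^2\|\eta_+h\|^2.
\end{equation}
By \eqref{eq:pestov}, the left-hand side equals $E_{k+2}+\frac{k+2}2\eps^2\langle Kf,f\rangle$. By \eqref{eq:recurrence}, \eqref{eq:system} and \eqref{eq:values},
\[
\eps\langle u_{k+2},\eta_+h\rangle=-\eps\langle u_k,\eta_-h\rangle=E_k.
\]
By \eqref{eq:pestov} and \eqref{eq:values},
\[
\|h\|^2+\eps^2\|\eta_+h\|^2=E_k-\frac{k+1}2\eps^2\langle Kh,h\rangle.
\]
So the right-hand side of \eqref{eq:dual} equals $E_k+\frac{k+1}2\eps^2\langle Kh,h\rangle$.
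\end{proof}

\subsection{Pointwise estimate}

\begin{lemma}\label{lem:pointwise}
If $0\leq k\leq\eps^{-2}/L(\eps)$, then for almost every $x\in M$,
\[
|f_k(x)|^2+|h_k(x)|^2\leq C\int_Mp_\eps(x,y)\,|u_k(y)|^2\,dy.
\]
\end{lemma}

\begin{proof}
Write $f=f_k$, $h=h_k$ and $F=|f|+|h|$.

We begin with an estimate of Agmon type. The weight $\chi=e^{-d(x,\cdot)/\eps}$ satisfies $|\eta_+\chi|=\frac12|d\chi|\leq\chi/(2\eps)$. Testing \eqref{eq:EL} with $\chi f$ gives
\[
\int\chi\,(|f|^2+|h|^2)\leq\int\chi\,|u_k||f|+\frac12\int\chi\,|f||h|.
\]
By Young's inequality,
\begin{equation}\label{eq:agmon}
\int\chi\,(|f|^2+|h|^2)\leq2\int\chi\,|u_k|^2.
\end{equation}

Next, work in a fixed finite isothermal atlas. Let $x$ be a Lebesgue point of $f$ and $h$, and let $D\subset B(x,\eps)$ be a coordinate disc of radius $c\eps$ centered at $x$. On $D$, write $\lambda=\lambda_1+\Re\Theta$, where $\Theta$ is holomorphic and $\lambda_1$ is the Green potential of $\Delta\lambda$. The Green function of $D$ has $L^2$ norm $\mc O(\eps)$, so \eqref{eq:localK} gives $|\lambda_1|\leq C\eps^2L(\eps)$. Hence $(k+1)|\lambda_1|\leq C$. Regard $f$ and $h$ as functions on $D$, and put
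\[
\widetilde f=fe^{k(\overline\Theta-\lambda)},\qquad\widetilde h=he^{(k+1)(\lambda-\Theta)}.
\]
By \eqref{eq:eta}, the four quantities $|\widetilde f|$, $|\widetilde h|$, $|\partial\widetilde f|$, $|\overline\partial\widetilde h|$ are uniformly comparable to $|f|$, $|h|$, $|\eta_+f|$, $|\eta_-h|$, respectively.

The Cauchy--Pompeiu formula, applied to $w\in H^1_{\mathrm{loc}}(D)$ times a cutoff function, gives
\[
|w(x)|\leq C\int_D\frac{\eps^{-1}|w|+|\overline\partial w|}{|z-x|}.
\]
The same holds with $\partial$ in place of $\overline\partial$. Applying this to $\widetilde f$ and $\widetilde h$ and using \eqref{eq:system}, we find that almost everywhere
\[
F\leq C\,I(F+|u_k|),\qquad\text{where}\quad I\psi(x):=\int_{B(x,\eps)}\frac{\psi(y)}{\eps\,d(x,y)}\,dy.
\]
Iterating once gives $F\leq C(I^2F+I^2|u_k|+I|u_k|)$. The kernel of $I^2$ is supported in $\{d\leq2\eps\}$, where it is at most $C\eps^{-2}\log(4\eps/d)$. By the Cauchy--Schwarz inequality,
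\[
F(x)^2\leq C\eps^{-2}\int_{B(x,2\eps)}(F^2+|u_k|^2)+C\,I(|u_k|^2)(x).
\]
We conclude by \eqref{eq:agmon}, since $\eps^{-2}e^{-d/\eps}\leq Cp_\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
Sum the inequalities of Lemma \ref{lem:chain} over the even integers $0\leq k<n$, and use $E_n\leq\|u_n\|^2$:
\[
E(\eps)\leq\|u_n\|^2+n\eps^2\sum_{k=0}^n\int_M|K|\,(|f_k|^2+|h_k|^2).
\]
Parseval's identity in the fiber over $y$ gives $\sum_k|u_k(y)|^2=u_0(y)$, because $u^2=u$. By Lemma \ref{lem:pointwise}, the sum above is therefore at most
\[
C\iint|K(x)|\,u_0(y)\,p_\eps(x,y)\,dx\,dy.
\]
By \eqref{eq:pair}, the Cauchy--Schwarz inequality and \eqref{eq:kernel}, this is at most $C\omega(K,\eps)\,\omega(u_0,\eps)$. Together with \eqref{eq:omegaE}, we obtain \eqref{eq:key}. \qed

\section{Measure of the singular locus}\label{s:null}

\begin{proof}[Proof of Theorem \ref{thm:null} and of Theorem \ref{thm:rough}(i)]
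Put $m(r)=rL(r)$ in case (A), and $m(r)=r+\omega(K,r)$ in case (B). Under the assumptions of either theorem, $m$ is nondecreasing near $0$, and
\[
rL(r)\leq m(r),\qquad\omega(K,r)\leq Cm(r),\qquad\int_0\frac{dr}{m(r)}=\infty.
\]

Suppose that $\mu(\Lambda)>0$. Then $u_0$ has positive integral and vanishes on the set $\{K\neq0\}$, which has positive area. So $u_0$ is not constant, and $a:=E(1)>0$. Since $E(\eps)/\eps^2$ is nonincreasing in $\eps$, we have $E(\eps)\geq a\eps^2$ for $\eps\leq1$.

For a small constant $\delta\in(0,1)$, set $N(\eps):=\delta/(\eps\,m(\eps))$. Then $N(\eps)\leq\eps^{-2}/L(\eps)$. For even $n\leq N(\eps)$, the last term in \eqref{eq:key} is at most $C\delta\eps E(\eps)^{1/2}$. If $\delta$ is small enough in terms of $a$, this is at most $E(\eps)/2$. Hence
\[
\|u_n\|^2\geq\frac{a\eps^2}2\qquad\text{for all even } 0\leq n\leq N(\eps).
\]

Take $\eps_j=2^{-j}$ for large $j$. Since $N(\eps_{j+1})\geq2N(\eps_j)$, the intervals $(N(\eps_j)/2,N(\eps_j)]$ are disjoint. Summing over the even integers they contain,
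\[
1\geq\sum_n\|u_n\|^2\geq c\sum_jN(\eps_j)\,\eps_j^2=c\,\delta\sum_j\frac{\eps_j}{m(\eps_j)}=\infty.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}(ii)]
Let $s=(2+\sigma)/3$ and $N=\eps^{-2s}\leq\eps^{-2}$. By Parseval's identity, some even $n\leq N$ satisfies $\|u_n\|^2\leq2/N$. Since $2+\sigma-2s=s$, inequality \eqref{eq:key} gives
\[
E(\eps)\leq2\eps^{2s}+C\eps^sE(\eps)^{1/2}.
\]
Hence $E(\eps)\leq C\eps^{2s}$, and $\omega(u_0,\eps)\leq C\eps^s$ by \eqref{eq:omegaE}. Therefore $u_0\in H^{s'}(M)$ for all $s'<s$.
\end{proof}

\section{Ergodicity}\label{s:ergodic}

We now assume that $M$ has genus $\geq2$ and that $g$ is an $H^3$ metric without focal points. The latter means that, along each geodesic, the solution of $\ddot J+KJ=0$ with $J(0)=0$ and $\dot J(0)=1$ is increasing on $[0,\infty)$. This holds if $K\leq0$. By the Gauss--Bonnet formula and Theorem \ref{thm:null}, $\mu(\Lambda)=0$.

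\subsection{Geometry of the universal cover}
By Lemma \ref{lem:flow}, the following facts hold on the universal cover $\widetilde M$, with their usual proofs. The exponential maps are $C^1$ diffeomorphisms, geodesics minimize length, and the distance to a point is convex along geodesics. Moreover, $\widetilde M$ is Gromov hyperbolic, being quasi-isometric to the hyperbolic plane.

For $x\neq y$, let $J(x,y)=J(y,x)$ be the value at $y$ of the above solution issued from $x$, and let $U(x,y)=\dot J/J\geq0$. Along a geodesic issued from $x$, one has $\dot U+U^2+K=0$. By the first bound in \eqref{eq:trace}, $U(t)=1/t+\mc O(t^{1/2})$ as $t\to0$. By the same bound, $U$ is uniformly bounded and uniformly $\frac12$-H\"older for $t\geq1$. Radial projection then gives:
\begin{itemize}
\item[($*$)] If two points of a circle of radius $\geq D+1$ are at distance $\leq D$, then one of the two arcs joining them has length $\leq De^{CD}$.
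\end{itemize}

\subsection{Typical rays}
For $\delta>0$, let
\[
\mc V_\delta:=\Big\{v\in SM ~:~ \max_{0\leq s\leq1}\Big|\int_0^sK(\pi\varphi_tv)\,dt\Big|>\delta\Big\}.
\]
We call $v$, or the ray it defines, \emph{typical} if there is $\delta>0$ such that the integers $j\geq0$ with $\varphi_jv\in\mc V_{2\delta}$ have positive lower density. These integers are the \emph{good times} of $v$. Every orbit outside $\Lambda$ meets some $\mc V_{2\delta}$ at an integer time. By Birkhoff's theorem, almost every vector is typical.

\begin{lemma}\label{lem:rays}
Let $\gamma$ be a typical ray in $\widetilde M$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item No other ray issued from $\gamma(0)$ stays at bounded distance from $\gamma$.
\item For every $D>0$, there are $C,\tau>0$ with the following property. Let $n\geq D+2$ be an integer, and let $\gamma'$ be a unit speed geodesic with $\gamma'(n)=\gamma(n)$ and $d(\gamma'(0),\gamma(0))\leq D$. Then
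\[
d(\gamma(t),\gamma'(t))\leq Ce^{-\tau t}\quad(0\leq t\leq n),\qquad J(\gamma'(0),\gamma(n))\leq C\,J(\gamma(0),\gamma(n)),
\]
and the angle between $\gamma$ and $\gamma'$ at $\gamma(n)$ is at most $Ce^{-\tau n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a sector of geodesics through a point $\gamma(t_0)$, having $\gamma$ as one of its sides. Let $\ell(t)$ be the length of the arc cut out by this sector on the circle centered at $\gamma(t_0)$ through $\gamma(t)$. As $U\geq0$, $\ell$ is nondecreasing in $|t-t_0|$. We claim that if $j$ is a good time and $[j,j+1]$ is at distance $\geq1$ from $t_0$, then
\begin{equation}\label{eq:gain}
|\ell(j+1)-\ell(j)|\geq c\min(\ell(j),1).
\end{equation}

By \eqref{eq:trace}, there is a uniform neighborhood of $\mc V_{2\delta}$ contained in $\mc V_\delta$. Since $U$ is bounded, there is a subarc of length $c\min(\ell(j),1)$, adjacent to $\gamma(j)$, along which the velocities of the geodesics of the sector lie in $\mc V_\delta$. On each of the corresponding unit segments, integrating the Riccati equation shows that $\max U\geq c\delta$. By H\"older continuity, $\int U\geq c(\delta)>0$ on that segment. The length of the subarc therefore changes by a definite factor, which proves \eqref{eq:gain}.

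For (i), take $t_0=0$. By \eqref{eq:gain}, the lengths of both arcs between $\gamma$ and any other ray tend to infinity. Apply ($*$).

For (ii), take $t_0=n$. By ($*$), one of the sectors between $\gamma$ and $\gamma'$ has $\ell(0)\leq C$. Then \eqref{eq:gain} gives $\ell(j+1)\leq(1-c)\ell(j)$ at every good time $j\leq n-2$. Hence $\ell(t)\leq Ce^{-\tau t}$. This bounds the distance. It also bounds the angle, which is at most $C\ell(n-1)$.

It remains to compare the Jacobi fields. Let $U_1(s),U_2(s)$ be the values of $U(\gamma(n),\cdot)$ at $\gamma(n-s)$ and $\gamma'(n-s)$. Their difference $W=U_1-U_2$ tends to $0$ as $s\to0$ and satisfies
\[
\dot W+(U_1+U_2)W=K(\gamma'(n-s))-K(\gamma(n-s)).
\]
Since $U_1+U_2\geq0$, we get $|W(s)|\leq\int_{n-s}^n|K\circ\gamma-K\circ\gamma'|\,dt$. Consequently, by \eqref{eq:trace},
\begin{align*}
\Big|\log\frac{J(\gamma(0),\gamma(n))}{J(\gamma'(0),\gamma(n))}\Big|
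&\leq\int_0^n|W|\,ds
\leq\int_0^nt\,|K\circ\gamma-K\circ\gamma'|\,dt\\
&\leq C\sum_{j\geq0}(j+1)e^{-\tau j/4}<\infty.\qedhere
\end{align*}
\end{proof}

\subsection{End of proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
Let $\psi$ be a real continuous function on $SM$, and let $\psi^+,\psi^-$ be its forward and backward Birkhoff averages. It suffices to show that $\psi^+$ is almost everywhere constant.

Let $\nu$ be the Liouville measure on the space of oriented geodesics of $\widetilde M$. Let $\mc N$ be the set of geodesics along which $\psi^+$ and $\psi^-$ are not both defined and equal. Then $\nu(\mc N)=0$.

For almost every $p\in\widetilde M$, almost every $v\in S_p\widetilde M$ is typical and such that $\psi^+(v)$ and $\psi^-(-v)$ exist. Fix such a point $p$. Let $B$ be the set of pairs $(v,w)$ of distinct such vectors with $\psi^+(v)\neq\psi^-(-w)$. We will show that $B$ has measure zero.

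For any $v\neq w$ in $S_p\widetilde M$, put $P_n=\exp_p(nw)$ and $Q_n=\exp_p(nv)$. Let $\gamma_n=\gamma_n(v,w)$ be the oriented geodesic from $P_n$ to $Q_n$, and let $\alpha_n,\beta_n$ be its angles with the radial directions at these two points. The classical expression of $\nu$ for geodesics joining two curves shows that the pullback of $\nu$ by $(v,w)\mapsto\gamma_n$ is $\rho_n\,dv\,dw$, where
\[
\rho_n=\frac{J(p,P_n)\,J(p,Q_n)}{J(P_n,Q_n)}\,|\cos\alpha_n\cos\beta_n|.
\]
By convexity of the distance to $p$, this map is injective on $\{\rho_n>0\}$. Thus, for every open set $O$ of geodesics,
\begin{equation}\label{eq:area}
\iint\mathbf 1_O(\gamma_n)\,\rho_n\,dv\,dw\leq\nu(O).
\end{equation}

Now fix $(v,w)\in B$. By Lemma \ref{lem:rays}(i), the two rays have distinct endpoints in the Gromov boundary. So there is $D>0$ such that every segment $[P_n,Q_n]$ contains a point $x_n$ with $d(x_n,p)\leq D$. If $\gamma_n$ is parametrized so as to reach $Q_n$ at time $n$, it is within $2D$ of $p$ at time $0$. Lemma \ref{lem:rays}(ii) therefore applies to $\gamma_n$ and the ray of $v$. It applies likewise to the reversed geodesic and the ray of $w$. This has two consequences.

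First, $|\cos\alpha_n\cos\beta_n|\to1$. Since $U$ is bounded, we also have $J(x_n,Q_n)\leq CJ(p,Q_n)$ and $J(P_n,x_n)\leq CJ(p,P_n)$ for large $n$. The Wronskian identity
\[
J(P_n,Q_n)=J(P_n,x_n)\,J(x_n,Q_n)\,\big(U(P_n,x_n)+U(Q_n,x_n)\big)
\]
then shows that $\liminf_n\rho_n>0$.

Second, the sequence $(\gamma_n)$ is relatively compact. Up to time shifts, each of its limit geodesics converges exponentially to the ray of $v$ in the future, and to the reversed ray of $w$ in the past. The convergence also holds in the unit tangent bundle, because geodesics are uniformly $C^{1,1}$. The forward and backward averages along such a limit are thus $\psi^+(v)$ and $\psi^-(-w)$, so it belongs to $\mc N$. Hence, for any open set $O\supset\mc N$, we have $\gamma_n\in O$ for all large $n$.

By Fatou's lemma and \eqref{eq:area},
\[
\iint_B\liminf_n\rho_n\,dv\,dw\leq\nu(O)
\]
for every open set $O\supset\mc N$. The right-hand side can be made arbitrarily small, and the integrand is positive on $B$. So $B$ has measure zero.

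It follows that $\psi^+$ is almost everywhere constant on almost every fiber of $SM$. It is therefore an invariant function with only a zeroth Fourier mode. By \eqref{eq:recurrence} with $k=0$, it satisfies $\eta_+\psi^+=0$ in the sense of distributions. Being real, it is constant.
\end{proof}

\end{document}
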